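\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title[Cardinalities of iterated line graphs]{Cardinalities of iterated line graphs\\ and the trees they determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Graham conjectured that a tree is determined by the numbers of vertices of its iterated line graphs.
These sequences were known to take $\exp(\Omega((\log n)^{3/2}))$ different values on trees with $n$ vertices.
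We prove the conjecture for more than $2.001^n$ trees on $n$ vertices, for every large $n$: each of them is told apart by its sequence from all other trees.

For a tree with a dominant vertex, the cardinalities depend linearly on a vector counting rooted subtrees.
A comparison with a scalar iteration gives the order of magnitude of every coefficient, and this allows the tree to be read one layer at a time.
\end{abstract}
\maketitle

\section*{Introduction}
The line graph $L(G)$ of a finite simple graph $G$ has the edges of $G$ as its vertices, two of them being adjacent when they share an endpoint.
Write $g_k(G)$ for the number of vertices of the iterate $L^k(G)$, and call $(g_k(G))_{k\geq0}$ the \emph{Graham sequence} of $G$.
A tree is \emph{determined} if every tree with the same Graham sequence is isomorphic to it.
Graham's tree reconstruction conjecture, see~\cite{GR,CKS}, asserts that all trees are determined.

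There are $(2.955\ldots+o(1))^n$ trees on $n$ vertices~\cite{Ot}.
Cooper, Kay and Swifton~\cite{CKS} proved that they have at least $\exp(\Omega((\log n)^{3/2}))$ distinct Graham sequences, which is the best earlier bound known to us.
Their argument stops the iteration before distinct branching vertices begin to interact.
It separates the members of a family from one another, but it does not compare them with trees outside the family.
Our result is the following.

\begin{main}
For all sufficiently large $n$, more than $2.001^n$ pairwise non-isomorphic trees on $n$ vertices are determined by their Graham sequences.
\end{main}

In particular, the number of Graham sequences of trees on $n$ vertices is $e^{\Theta(n)}$, as the conjecture predicts.
We do not prove the conjecture for all trees.
The theorem is an analogue of the result of Koval and Kwan~\cite{KK} that exponentially many graphs are determined by their spectrum.

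Our linear point of view is partly suggested by the work of D'Andrea and Stella~\cite{DS} on Kiselman monoids.
To study the iterates of a transform of posets, they sort the objects it creates by their support, so that the iterated cardinalities become linear functions of a vector of chain counts.
They control the growth by comparison with a scalar iteration, and they observe that a single integer, the height, fixes its order of magnitude.
Similar features appear for the transform $L$, with rooted subtrees in place of chains.
Supports in iterated line graphs were already used in~\cite{CKS}, under the name of shadows.
The relevant scalar iteration is $d\mapsto2d-2$, which eventually governs the maximum degree by a theorem of Hartke and Higgins~\cite{HH}; see~\cite{SDK} for recent work on the resulting growth constant.

In Section~\ref{sec:support} we attach a rooted tree $R$ to a star with $D$ edges and obtain a tree $T(D,R)$ for which
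\[
 g_k(T(D,R))=g_k(K_{1,D})+g_k(R)+\sum_H\sigma_H(R)\,W_k(H).
\]
Here $\sigma_H(R)$ counts the rooted subtrees of $R$ isomorphic to $H$, and the weights $W_k(H)$ do not depend on $R$.
Section~\ref{sec:scalar} contains the comparison with the scalar iteration.
In Section~\ref{sec:weight} we prove that
\[
 W_k(H)=\Pi_k\,k^{-\gamma-q(H)+o(1)},
\]
where $\Pi_k$ and $\gamma$ depend only on $D$, and $q(H)$ is the number of vertices of $H$ that are neither the root nor a leaf.
Thus the layers of $R$ contribute to the Graham sequence at different polynomial orders.
In Section~\ref{sec:hub} we show that, when $D$ is large, any tree with the same sequence has the form $T(D,R')$.
Finally, Section~\ref{sec:rigid} exhibits many rooted trees $R$ for which the first discrepancy with any $R'$ cannot cancel.

\section{Supports and the subtree vector}\label{sec:support}

\subsection{Additive functions}
Let $V_j$ be the vertex set of $L^j(G)$; we call $j$ the \emph{level} of its elements.
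A vertex $v\in V_{j+1}$ is an edge $\{A,B\}$ of $L^j(G)$, and we call $A,B$ its \emph{predecessors}.
The neighbours of $v$ are the pairs $\{A,X\}$ with $X\sim A$, $X\neq B$, and the pairs $\{B,X\}$ with $X\sim B$, $X\ne A$.
A function $f$, defined on all levels from some point on, is \emph{additive} if $f(\{A,B\})=f(A)+f(B)$.
The basic example is
\[
 \delta(v)=\deg v-2 .
\]
For an edge $e$ of $G$, let $m_e$ be the additive function that is the indicator of $e$ on $V_1$.
The \emph{support} of a vertex $v$ of positive level is $\supp v=\{e: m_e(v)>0\}$.

\begin{lemma}\label{lem:support}
Let $v\in V_j$ with $j\geq1$.
\begin{enumerate}
\item The support of $v$ is connected. For a subgraph $G'\subset G$, the vertex $v$ belongs to $L^j(G')$ if and only if $\supp v\subset E(G')$.
\item If $w\sim v$, then $\supp w\setminus\supp v$ has at most one element.
\item If $e\notin\supp v$, the number of neighbours $w$ of $v$ with $e\in\supp w$ is $\sum_{e'\sim e}m_{e'}(v)$.
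\end{enumerate}
\end{lemma}

\begin{proof}
All claims are clear for $j=1$, and we use induction.
The two predecessors of $v$ are adjacent, so their supports either consist of two adjacent edges or intersect.
Moreover, $v$ belongs to $L^j(G')$ exactly when both predecessors belong to $L^{j-1}(G')$.
This gives (1).
If $v=\{A,B\}$ and $w=\{A,X\}$, then $\supp w\setminus\supp v\subset\supp X\setminus\supp A$, which gives (2).
In (3), the edge $e$ lies in the support of neither $A$ nor $B$.
The required number for $v$ is therefore the sum of the corresponding numbers for $A$ and $B$.
\end{proof}

\subsection{Trees with a hub}
Let $D\geq6$, and let $R$ be a finite tree with root $r$.
Take a star $K_{1,D}$ with centre $h$, choose one of its leaves $p$, and join $p$ to $r$.
We denote the resulting tree by $T(D,R)$, call $h$ its \emph{hub}, and put $e_0=hp$, $e_1=pr$.
We say that $R$ is \emph{light} if all its vertices have degree at most $D/2$ in $T(D,R)$.

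A \emph{rooted subtree} of $R$ is a subtree containing $r$.
For an isomorphism type $H$ of rooted trees, let $\sigma_H(R)$ be the number of rooted subtrees of $R$ of type $H$.
The family $(\sigma_H(R))_H$ is the \emph{subtree vector} of $R$.
Define $W_k(H)$ to be the number of vertices of $L^k(T(D,H))$ whose support contains $e_1$ and all edges of $H$.

\begin{proposition}\label{prop:linear}
For every $k\geq1$,
\begin{equation}\label{eq:linear}
 g_k(T(D,R))=g_k(K_{1,D})+g_k(R)+\sum_H\sigma_H(R)\,W_k(H).
\end{equation}
\end{proposition}

\begin{proof}
A support that avoids $e_1$ lies either in the star or in $R$.
A support that contains $e_1$ meets $E(R)$ in the edge set of a unique rooted subtree.
Now apply Lemma~\ref{lem:support}(1).
\end{proof}

\section{Comparison with a scalar iteration}\label{sec:scalar}

\subsection{Two recursions}
On a regular graph, $L$ doubles $\delta$.
The next lemma controls the deviation from this rule in an arbitrary graph $G$.

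\begin{lemma}\label{lem:recursions}
\leavevmode
\begin{enumerate}
\item There is a constant $C=C(G)$ such that, for all $j$ and all $v\in V_j$,
\[
 S(v):=\sum_{w\sim v}\bigl(\delta(w)-\delta(v)\bigr)\geq-C2^j.
\]
\item Let $f$ be additive, and let $E_j$ be the sum of $(f(A)-f(B))^2$ over the edges $\{A,B\}$ of $L^j(G)$.
If $\Delta_j$ is the maximum degree of $L^j(G)$, then $E_{j+1}\leq2\Delta_jE_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v=\{A,B\}$, the neighbours containing $A$ contribute to $S(v)$ the amount
\[
 \sum_{X\sim A}\bigl(\delta(X)-\delta(B)\bigr)=S(A)+\deg A\,\bigl(\delta(A)-\delta(B)\bigr).
\]
Adding the symmetric term yields $S(v)=S(A)+S(B)+(\delta(A)-\delta(B))^2$, and (1) follows by induction.

An edge of $L^{j+1}(G)$ joins $\{X,A\}$ to $\{X,B\}$, where $A,B$ are distinct neighbours of some $X\in V_j$.
Any real numbers $z_1,\ldots,z_d,z$ satisfy $\sum_{i<l}(z_i-z_l)^2\leq d\sum_i(z_i-z)^2$.
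Hence
\[
 E_{j+1}\leq\sum_{X\in V_j}\deg X\sum_{A\sim X}\bigl(f(A)-f(X)\bigr)^2\leq2\Delta_jE_j.\qedhere
\]
\end{proof}

\subsection{The growth constant}
The quantity
\[
 \kappa(G)=\limsup_{k\to\infty}\bigl(2^{-k(k-3)/2}g_k(G)\bigr)^{1/k}
\]
depends only on the Graham sequence.

\begin{proposition}\label{prop:triangle}
If $L^j(G)$ contains a triangle whose vertices all satisfy $\delta\geq b2^j$, where $b>0$, then $\kappa(G)\geq b$.
\end{proposition}

\begin{proof}
The line graph of a triangle is a triangle, so every level $i\geq j$ contains a vertex with $\delta\geq b2^i$.
For $v\in V_i$, let $P_t(v)$ count the sequences $v=v_i,v_{i+1},\ldots,v_{i+t}$ in which each term is a predecessor of the next.
Then $g_{i+t}(G)\geq2^{-t}P_t(v)$.

Fix $\eta>0$.
With $C$ as in Lemma~\ref{lem:recursions}, put $c=C/\eta$ and $\theta_i=\eta2^i+c$.
We claim that, for $t\geq1$ and $v\in V_i$,
\begin{equation}\label{eq:scalar}
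 P_t(v)\geq2^{t(t-1)/2}\bigl(\delta(v)-\theta_i\bigr)_+^t .
\end{equation}
This holds for $t=1$, since $P_1(v)=\deg v$.
In the inductive step we may assume $\delta(v)>\theta_i$.
Then $\deg v\geq\eta2^i$, so the mean of $\delta$ over the neighbours of $v$ is at least $\delta(v)-c$.
By convexity and the identity $\theta_{i+1}+c=2\theta_i$,
\[
 P_{t+1}(v)=\sum_{w\sim v}P_t(\{v,w\})
 \geq2^{t(t-1)/2}\deg v\,\bigl(2\delta(v)-2\theta_i\bigr)^t,
\]
which proves \eqref{eq:scalar}.

Now take $v$ with $\delta(v)\geq b2^i$ and let $t\to\infty$.
For $k=i+t$, the difference $k(k-3)/2-t(t-3)/2-it$ does not depend on $t$, so $\kappa(G)\geq b-\eta-c2^{-i}$.
Let $i\to\infty$, and then $\eta\to0$.
\end{proof}

\section{The weight of a subtree}\label{sec:weight}
Set
\[
 a=\frac{2D-5}4,\qquad\gamma=\log_2\frac{2D-5}{D-4},\qquad
 \Delta_j=a2^j+2,\qquad\Pi_k=\prod_{j=2}^{k-1}\frac{\Delta_j}2 .
\]
A vertex of a rooted tree $H$ is \emph{inner} if it is not the root and has a child.
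The edge joining it to its parent is an \emph{inner edge}, and the other edges of $H$ are \emph{leaf edges}.
Let $q(H)$ be the number of inner vertices.

\begin{theorem}\label{thm:weight}
If $D\geq6$ and $H$ is light, then $W_k(H)=\Pi_k\,k^{-\gamma-q(H)+o(1)}$ as $k\to\infty$.
\end{theorem}

Throughout the section we work in $G=T(D,H)$ and write $q=q(H)$.
All constants and error terms may depend on $G$.

\subsection{A killed Markov chain}
Call an edge of $G$ \emph{far} if it is not incident to $h$.
At level $1$, the function $\delta$ equals $D-2$ on $e_0$, equals $D-3$ on the other edges of the star, and is at most $D-4$ on far edges.
At level $2$ its maximum is therefore $2D-5$.
The maximum is attained exactly on the pairs $\{e_0,e\}$ with $e$ in the star, and these form a clique $K_{D-1}$.
Hence, for $j\geq2$ and $v\in V_j$, the formula
\[
 \ph(v)=a2^j-\delta(v)=\Delta_j-\deg v
\]
defines an additive function with nonnegative integer values.
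Its zero set in $V_j$ is the vertex set $M_j$ of the graph $L^{j-2}(K_{D-1})$, which is regular of degree $(D-4)2^{j-2}+2$.
In particular $\Delta_j$ is the maximum degree of $L^j(G)$, so that $g_k(G)\leq g_2(G)\Pi_k$ and
\begin{equation}\label{eq:kappa}
 \kappa(G)\leq a .
\end{equation}

We record two bounds, valid for $v\in V_j$ with $j\geq2$:
\begin{gather}
 \sum_{e\text{ far}}m_e(v)\leq2\ph(v),\label{eq:far}\\
 \ph(\{v,w\})\leq C+j\,\ph(v)\qquad\text{for all }w\sim v.\label{eq:step}
\end{gather}
The first holds at level $2$, and both its sides are additive.
For the second, take $C=\max_{V_2}\ph$.
Then $\ph(w)\leq C+(j-2)\ph(v)$ by induction on $j$, writing $v=\{A,B\}$ and $w=\{A,X\}$.

Consider the following chain $v_2,v_3,\ldots$.
Its initial distribution is the counting measure on $V_2$.
From $v_j$ it moves to $\{v_j,w\}$ with probability $1/\Delta_j$ for each $w\sim v_j$, and it dies with the remaining probability $\ph(v_j)/\Delta_j$.
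We denote by $\PP$ the resulting finite measure and by $\EE$ the integral against it.
Any event concerning $v_j$ includes the requirement that the chain is alive at time $j$.

Each vertex of level $j$ is reached by $2^{j-2}$ trajectories of equal mass.
Consequently,
\begin{equation}\label{eq:mass}
 \PP(v_j\in X)=\frac{|X|}{\Pi_j}\quad\text{for }X\subset V_j,
 \qquad\text{and}\qquad
 \PP(v_j\in M_j)=\Theta(2^{-\gamma j}).
\end{equation}
We say that an edge \emph{enters} when it first appears in $\supp v_j$.
By Lemma~\ref{lem:support}, at most one edge enters at each step, and an edge $e\notin\supp v_j$ enters at the next step with probability
\begin{equation}\label{eq:enter}
 \Delta_j^{-1}\sum_{e'\sim e}m_{e'}(v_j).
\end{equation}
For an additive function $f$, write $f_j=2^{-j}f(v_j)$.
We use this notation for $f=\ph$ and $f=m_e$.

\begin{lemma}\label{lem:chain}
Let $f$ be additive.
\begin{enumerate}
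\item Conditionally on $v_j$, the sequence $f_j,f_{j-1},\ldots,f_2$ is a martingale.
\item $\EE\sup_{j\geq J}|f_j-f_J|=O(2^{-J/2})$, the supremum being over the times at which the chain is alive.
\item $\EE[\ph_{j+1}\mid v_j]\leq\ph_j+O(2^{-j})$, where $\ph_{j+1}$ is taken to be zero after death.
\end{enumerate}
\end{lemma}

\begin{proof}
Read backwards, the chain chooses one of the two predecessors uniformly at each step.
This gives (1).

If $v_{j+1}=\{A,B\}$, then $|f_{j+1}-f_j|=2^{-j-1}|f(A)-f(B)|$.
Lemma~\ref{lem:recursions}(2) gives $E_j\leq4^{j-2}\Pi_jE_2$, whence
\[
 \EE(f_{j+1}-f_j)^2=\frac{E_j}{4^{j+1}\Pi_{j+1}}=O(2^{-j}).
\]
Apply the Cauchy--Schwarz inequality and sum over $j\geq J$ to obtain (2).

Finally, $\sum_{w\sim v}\ph(\{v,w\})=2\ph(v)\deg v-S(v)$, so (3) follows from Lemma~\ref{lem:recursions}(1).
\end{proof}

\subsection{The upper bound}
Given a large $k$, put
\[
 \eps=\frac{(\ln k)^2}k,\qquad J=\lceil2(\gamma+q+3)\log_2k\rceil .
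\]
Thus $2^{-J/2}\leq k^{-\gamma-q-3}$.
Call a quantity \emph{negligible} if it is $O(k^{-\gamma-q-1})$.
Let $Z$ be the set of $v\in V_J$ such that $\ph(v)\leq\eps2^J$ and $\supp v$ contains all inner edges.

\begin{lemma}\label{lem:Z}
$\PP(v_J\in Z)\leq k^{-\gamma-q+o(1)}$.
\end{lemma}

\begin{proof}
Condition on $v_J\in Z$.
By Lemma~\ref{lem:chain}(1) and Doob's maximal inequality, with probability at least $1/2$ we have $\ph_j\leq2\eps$ for all $j\leq J$.
It suffices to bound the mass of these trajectories.

Let $I$ be the largest integer with $2^{I+1}\eps<1$.
Since $\ph$ takes integer values, such a trajectory has $v_I\in M_I$, an event of mass $k^{-\gamma+o(1)}$ by \eqref{eq:mass}.
The support of $v_I$ contains no far edge, so the $q$ inner edges enter at distinct times in $(I,J]$.
All edges adjacent to an inner edge are far.
Hence, as long as $\ph_j\leq2\eps$, a given inner edge enters with conditional probability $O(\eps)$ at each step, by \eqref{eq:far} and \eqref{eq:enter}.
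Summing over the entrance times gives the further factor $O((\eps J)^q)=k^{-q+o(1)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:weight}]
By \eqref{eq:mass} and Lemma~\ref{lem:Z}, it is enough to show that the trajectories with $E(H)\subset\supp v_k$ and $v_J\notin Z$ have negligible mass.

Suppose first that $\ph_J>\eps$.
By Lemma~\ref{lem:chain}(2) and Markov's inequality, outside a negligible set we have $\ph_j\geq\eps/2$ for all $j\in[J,k]$.
At each of these steps the chain dies with probability at least $\eps/(2a+2)$.
The mass that survives until time $k$ is thus $\exp(-\Omega((\ln k)^2))$, which is negligible.

Suppose now that $\ph_J\leq\eps$ and that $\supp v_J$ omits the edge $e$ joining an inner vertex $u$ to its parent.
As $\sum_{e'}m_{e'}(v_J)=2^{J-1}$, inequality \eqref{eq:far} shows that $\supp v_J$ contains an edge of the star.
Being connected, it contains no edge of the subtree below $u$.
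The first edge of this subtree to enter is incident to $u$.
By \eqref{eq:enter}, it enters at step $j+1$ with conditional probability $O((m_e)_j)$.
Since $(m_e)_J=0$, Lemma~\ref{lem:chain}(2) bounds the total mass of such trajectories by $O(k2^{-J/2})$, which is again negligible.
\end{proof}

\subsection{The lower bound}
Let $F$ consist of $e_1$ and the inner edges.
We let the edges of $F$ enter around time $\log_2k$, and the leaf edges at any time after $J$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:weight}]
\emph{Step 1: the edges of $F$ enter.}
Put $I=\lceil\log_2k+\sqrt{\log_2k}\,\rceil$ and $K=I+q+1$.
The event $v_I\in M_I$ has mass $k^{-\gamma-o(1)}$.
On this event $m_{e_0}(v_I)=2^{I-2}$, so $e_1$ enters at the next step with probability bounded away from zero.
Then let the inner edges enter at consecutive steps, in order of increasing depth.
By \eqref{eq:enter}, each of these $q$ steps has probability at least $1/\Delta_K=k^{-1-o(1)}$.
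By \eqref{eq:step}, the vertex so obtained has $\ph(v_K)=O(K^{q})$, which is less than $2^K/k$.
Therefore the set
\[
 X=\{v\in V_K: F\subset\supp v,\ \ph(v)\leq2^K/k\}
\]
has mass $\pi:=\PP(v_K\in X)\geq k^{-\gamma-q-o(1)}$.

\emph{Step 2: their multiplicities persist.}
Condition on $v_K\in X$.
By Lemma~\ref{lem:chain}(3), the mean of $\ph_j$ is at most $2/k$ for all $j\geq K$.
So the chain dies before time $J$ with probability $O(J/k)$, and $\ph_J>8/k$ with probability at most $1/4$.
Setting
\[
 Z'=\{v\in Z:\ph(v)\leq8\cdot2^J/k\},\qquad y(v)=\PP(v_K\in X\mid v_J=v),
\]
we obtain $\sum_{v\in Z'}y(v)/\Pi_J\geq\pi/2$.
Let $\eta=\pi/(4\PP(v_J\in Z))$.
Then $\eta\leq1/2$, and $\eta\geq k^{-o(1)}$ by Lemma~\ref{lem:Z}.
The vertices with $y(v)<\eta$ contribute at most $\pi/4$ to the last sum.
Since $y\leq1$, the set $Y=\{v\in Z':y(v)\geq\eta\}$ satisfies $\PP(v_J\in Y)\geq\pi/4$.
By Lemma~\ref{lem:chain}(1), every $v\in Y$ and $e\in F$ satisfy
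\[
 2^{-J}m_e(v)\geq\eta2^{-K}=:2\beta,\qquad\text{where }\beta=k^{-1-o(1)}\text{ and }\beta\leq1/k.
\]

\emph{Step 3: the leaf edges enter.}
Say that a trajectory with $v_J\in Y$ \emph{escapes} if, at some time $j\in[J,k]$, either $\ph_j>9/k$ or $(m_e)_j<\beta$ for some $e\in F$.
By Lemma~\ref{lem:chain}(2), the escaping trajectories have mass $O(2^{-J/2}/\beta)$, which is negligible.
Until it escapes, the chain dies at each step with probability at most $\alpha=9/(ak)$.
Every leaf edge is adjacent to an edge of $F$, so a missing one enters with probability at least $\beta'=\beta/(a+1)$.

Let $\lambda$ be the number of leaf edges, and split $[J,k]$ into $\lambda+1$ intervals of length $\Theta(k)$.
Consider the $i$-th interval, where $i\leq\lambda$, and let $t$ be its length.
Conditionally on the past, the chain either escapes, or ends this interval alive with the $i$-th leaf edge in its support, with probability at least
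\[
 (1-\alpha)^t-(1-\alpha-\beta')^t\geq t\beta'(1-\alpha-\beta')^{t-1}=k^{-o(1)} .
\]
The first expression is the exact probability when the two bounds above are equalities, and the comparison follows by induction on $t$.
In the last interval, the chain escapes or survives with probability at least $(1-\alpha)^k=\Omega(1)$.
Multiplying these estimates and discarding the escaping trajectories, we obtain
\[
 W_k(H)/\Pi_k\geq k^{-o(1)}\,\pi/4-O(k^{-\gamma-q-1})\geq k^{-\gamma-q-o(1)}.\qedhere
\]
\end{proof}

\subsection{A separation criterion}
\begin{proposition}\label{prop:sign}
Let $R,R'$ be light rooted trees, and let $m\geq0$.
Suppose that $\sigma_H(R)=\sigma_H(R')$ whenever $q(H)<m$.
Suppose also that the differences $\sigma_H(R)-\sigma_H(R')$ with $q(H)=m$ are all nonnegative or all nonpositive, and do not all vanish.
Then $g_k(T(D,R))\neq g_k(T(D,R'))$ for all large $k$.
\end{proposition}

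\begin{proof}
On $L^j(R)$ we have $\delta\leq(D/2-2)2^j$, and $D/2-2<a$.
Hence $g_k(R)/\Pi_k$ decays exponentially, and so does $g_k(R')/\Pi_k$.
Subtract the two instances of \eqref{eq:linear} and divide by $\Pi_k$.
By Theorem~\ref{thm:weight}, the terms with $q(H)=m$ add up to $k^{-\gamma-m+o(1)}$ in absolute value.
The finitely many remaining terms are at most $k^{-\gamma-m-1+o(1)}$ in absolute value.
\end{proof}

\section{The hub is determined}\label{sec:hub}
So far we have compared trees with the same hub.
We now show that no other competitor needs to be considered.

\begin{theorem}\label{thm:hub}
There is $n_0$ with the following property.
Let $T=T(D,R)$ have $n\geq n_0$ vertices, where $D\geq n^{4/5}$ and all vertices other than the hub have degree at most $11$.
Then every tree with the same Graham sequence as $T$ is isomorphic to $T(D,R')$ for some light rooted tree $R'$.
\end{theorem}

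\begin{proof}
In this proof, asymptotic notation refers to $n\to\infty$ and is uniform in the trees.
Let $T'$ have the same sequence as $T$.
It has $n$ vertices, and $\kappa(T')\leq a$ by \eqref{eq:kappa}.
Write $d_v$ for the degrees in $T'$, let $h'$ be a vertex of maximum degree, and put $d_{h'}=D-s$.

If $s<0$, three edges at $h'$ form a triangle in $L(T')$ with $\delta\geq D-2$.
Proposition~\ref{prop:triangle} then gives $\kappa(T')\geq(D-2)/2>a$.
Hence $s\geq0$.

Counting the edges of $L(T')$ and of $L^2(T')$, and doing the same for $T$, gives
\begin{align}
 g_2&=\sum_v\binom{d_v}2=\binom D2+O(n),\label{eq:g2}\\
 g_3&=3\sum_v\binom{d_v}3+\sum_{uv\in E(T')}(d_u-1)(d_v-1)=3\binom D3+O(n).\label{eq:g3}
\end{align}
Root $T'$ at $h'$ and assign each edge to its endpoint farther from $h'$.
Since $\sum_v(d_v-1)\leq n$, the sum over edges in \eqref{eq:g3} is at most $(D-s)n$.
Thus $g_3\leq(D-s)(g_2+n)$, and $n=o(D^2)$ implies $s=o(D)$.

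Let $d^*$ be the largest degree of a vertex other than $h'$, and set
\[
 Q=\sum_{v\neq h'}\binom{d_v}2,\qquad N=\sum_{u\sim h'}(d_u-1).
\]
By \eqref{eq:g2} we have $Q\leq sD+O(n)$, so that $d^*=O(\sqrt{sD+n}\,)=o(D)$.
By \eqref{eq:g3},
\[
 3\binom D3-3\binom{D-s}3\leq DN+d^*Q+d^*n .
\]
Assume $s\geq1$.
The left-hand side is $(\frac32+o(1))sD^2$.
Since $D\geq n^{4/5}$, both $d^*Q$ and $d^*n$ are $o(sD^2)$, and therefore $N\geq(\frac32-o(1))sD$.
The neighbours of $h'$ with $d_u\leq s+1$ contribute at most $sD$ to $N$, and each of the others contributes $o(D)$.
So at least three neighbours have $d_u\geq s+2$.
The corresponding edges form a triangle in $L(T')$ with $\delta\geq(D-s)+(s+2)-4=D-2$, a contradiction as before.
We conclude that $s=0$.

It remains to examine the neighbours of $h'$.
Every edge at $h'$ has $\delta\geq D-3$.
Suppose that an edge $e$ joins $h'$ to a vertex of degree at least $3$.
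Three pairs $\{e,\ell\}$, with $\ell$ another edge at $h'$, then form a triangle in $L^2(T')$ with $\delta\geq2D-4$.
This gives $\kappa(T')\geq(2D-4)/4>a$, which is impossible.

Suppose next that two edges $e,e'$ join $h'$ to vertices of degree $2$.
Three vertices $\{\{e,e'\},\{e,\ell\}\}$, with $\ell\neq e,e'$ an edge at $h'$, form a triangle in $L^3(T')$ with $\delta\geq4D-9$.
This gives $\kappa(T')\geq(4D-9)/8>a$, which is also impossible.

Finally, $T'$ is not a star, because $n\geq D+2$.
Hence exactly one neighbour of $h'$ has degree $2$ and all the others are leaves, that is, $T'\cong T(D,R')$.
The tree $R'$ is light since $d^*=o(D)$.
\end{proof}

\section{Exponentially many trees are determined}\label{sec:rigid}

\subsection{Admissible trees}
A \emph{layer} of a rooted tree is the set of all vertices of a given depth.
Its \emph{width} is its cardinality, and its \emph{profile} is the partition formed by the nonzero numbers of children of its vertices.
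We call a layer \emph{mixed} if the preceding layer has profile $(2,1)$ or $(3,1)$, and \emph{uniform} otherwise.

\begin{definition}
A rooted tree is \emph{admissible} if each of its nonempty layers has either the empty profile or a profile allowed by the following table.
\begin{center}
\begin{tabular}{ll}
\toprule
layer & profiles\\
\midrule
uniform of width $1$ & $(1),(2),\ldots,(10)$\\
uniform of width $2$ & $(1),\ (1,1),\ (2),\ (2,1),\ (3,1)$\\
uniform of width $3$ & $(1),\ (1,1),\ (2,1)$\\
uniform of width at least $4$ & $(1),\ (1,1)$\\
mixed & $(1)$, the child belonging to the vertex without siblings\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

For instance, every caterpillar of maximum degree $3$, rooted at an end of its spine, is admissible.

Write $R_{\leq m}$ for the subtree formed by the vertices of depth at most $m$.
In an admissible tree, a uniform layer is the root, or a set of siblings, or arises from the profile $(1,1)$ on a uniform layer.
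By induction, every permutation of a uniform layer of depth $m$ extends to an automorphism of $R_{\leq m}$.
Notice also that a mixed layer always follows a uniform one.

For a partition $\lambda$ and $i\geq1$, put $b_i(\lambda)=\sum_l\binom{\lambda_l}i$.
These numbers determine $\lambda$.
Write $\lambda\preceq\mu$ if $b_i(\lambda)\leq b_i(\mu)$ for all $i\geq1$.

\begin{lemma}\label{lem:comparable}
Let $\lambda$ be the empty profile or a profile allowed on a uniform layer of width $w$.
Then $\lambda$ is comparable under $\preceq$ with every partition $\mu$ having at most $w$ parts.
\end{lemma}

\begin{proof}
This is clear when $w=1$ or $\lambda$ is empty.
Since $b_1(\mu)=|\mu|$, it is also clear for $\lambda=(1)$ and $\lambda=(1,1)$, whose higher coefficients vanish.
In the remaining cases, the sequence $(b_i(\lambda))$ begins with the entries shown below and vanishes afterwards.
\begin{itemize}
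\item $\lambda=(2)$ and $w=2$, with entries $2,1$.
If $\mu_1\geq2$ then $\lambda\preceq\mu$.
Otherwise $\mu\preceq(1,1)\preceq\lambda$.
\item $\lambda=(2,1)$ and $w\leq3$, with entries $3,1$.
If $\mu_1\geq2$ and $|\mu|\geq3$ then $\lambda\preceq\mu$.
Otherwise $\mu=(2)$ or $\mu\preceq(1,1,1)$, and $\mu\preceq\lambda$.
\item $\lambda=(3,1)$ and $w=2$, with entries $4,3,1$.
If $\mu_1\geq3$ and $|\mu|\geq4$ then $\lambda\preceq\mu$.
Otherwise $\mu=(3)$ or $\mu\preceq(2,2)$, and $\mu\preceq\lambda$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:determined}
Let $R$ be admissible, and suppose that $T(D,R)$ has $n\geq n_0$ vertices, with $D\geq n^{4/5}$.
Then $T(D,R)$ is determined.
\end{theorem}

\begin{proof}
We may assume $n_0$ so large that $R$ is light.
By Theorem~\ref{thm:hub}, it suffices to verify the hypotheses of Proposition~\ref{prop:sign} for every light rooted tree $R'\not\cong R$.
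Let $m$ be the largest integer with $R_{\leq m}\cong R'_{\leq m}$, and identify these two trees.
Let $\Lambda$ be their layer of depth $m$, which is nonempty.
Denote by $c(u)$ and $c'(u)$ the numbers of children of a vertex $u$ in $R$ and in $R'$; they agree at depths less than $m$.

Rooted trees $H$ of height at most $m$ have $\sigma_H(R)=\sigma_H(R')$.
Every other $H$ has $q(H)\geq m$.
If equality holds, then $H$ consists of a path from the root to a vertex of depth $m$, together with $i\geq1$ leaves at that vertex and $i_l\geq0$ leaves at the vertex of depth $l$, for each $l<m$.
For such an $H$, writing $u_l$ for the ancestor of $u$ of depth $l$, we have
\begin{equation}\label{eq:sigma}
 \sigma_H(R)=\sum_{u\in\Lambda}\binom{c(u)}i\prod_{l<m}\binom{c(u_l)-1}{i_l}.
\end{equation}
The same formula holds for $R'$, with $c'(u)$ in place of $c(u)$.
If $\Lambda$ has the empty profile in $R$, these numbers vanish for $R$ and do not all vanish for $R'$, so we are done.

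Suppose that $\Lambda$ is uniform in $R$, and let $\lambda,\mu$ be its profiles in $R,R'$.
The product in \eqref{eq:sigma} does not depend on $u$.
Thus $\sigma_H(R)-\sigma_H(R')$ is a nonnegative multiple of $b_i(\lambda)-b_i(\mu)$, and is equal to it when all $i_l$ vanish.
Since all permutations of $\Lambda$ extend to automorphisms of $R_{\leq m}$, the maximality of $m$ forces $\lambda\neq\mu$.
Lemma~\ref{lem:comparable} now shows that the differences have a common sign and do not all vanish.

Suppose finally that $\Lambda$ is mixed, and let $u^*$ be its vertex without siblings.
Then $c(u^*)=1$, and $c$ vanishes on the rest of $\Lambda$.
If $c'$ vanishes on $\Lambda$, all the differences are nonnegative and one is positive.
Otherwise, observe that the preceding layer is uniform and that the parent of $u^*$ has only one child.
Hence $c(u_l)\geq c(u^*_l)$ for all $u\in\Lambda$ and $l<m$, and \eqref{eq:sigma} gives $\sigma_H(R')\geq\sigma_H(R)$ for all the trees $H$ under consideration.
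If $\sum_{u\in\Lambda}c'(u)\geq2$, the inequality is strict when $i=1$ and all $i_l$ vanish.
If the sum equals $1$, the maximality of $m$ shows that the child belongs to a vertex other than $u^*$.
The inequality is then strict when $i=i_{m-1}=1$ and the other $i_l$ vanish.
\end{proof}

\subsection{A generating series computation}
\begin{proof}[Proof of the theorem in the introduction]
Let $t_N$ be the number of admissible trees with $N$ edges whose last nonempty layer has width $1$.
Such trees correspond bijectively to their sequences of profiles.
Cut each sequence at the layers of width $1$, and let $x$ mark the number of edges.

Starting from a uniform layer of width $2$, the ways of first reaching width $1$ have a generating series $A$ satisfying
\[
 A=x+2x^2A+x^4+x^5 .
\]
The four terms come from the profile $(1)$, from $(1,1)$ and $(2)$, from $(2,1)$, and from $(3,1)$, the last two being followed by the forced step on a mixed layer.
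The corresponding series is $x+x^2A$ for width at least $4$, and $x+x^2A+x^4$ for width $3$.
It follows that $\sum_Nt_Nx^N=\sum_{i\geq0}U(x)^i$, where
\[
 U(x)=\Bigl(x+x^2\,\frac{x+x^4+x^5}{1-2x^2}\Bigr)\bigl(1+x^3+x^4+\cdots+x^{10}\bigr)+x^7 .
\]
One finds
\[
 U(1/2)=\frac{65741}{65536},\qquad U(1/2.001)=1.0013\ldots>1 .
\]
The radius of convergence of $\sum t_Nx^N$ is therefore smaller than $1/2.001$.
Concatenation gives $t_{N+N'}\geq t_Nt_{N'}$, and $t_1=1$, so $t_N^{1/N}$ converges to a limit $\rho>2.001$.

Given a large $n$, take $D=\lceil n^{4/5}\rceil$ and $N=n-D-2$.
The $t_N$ trees $T(D,R)$ have $n$ vertices.
They are pairwise non-isomorphic, since the hub is the unique vertex of maximum degree, and they are determined by Theorem~\ref{thm:determined}.
Their number is $\rho^{\,n-o(n)}>2.001^n$.
\end{proof}

The restriction to admissible trees is used only to exclude cancellation among weights with the same value of $q$.
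The first case left out is that of the profiles $(2)$ and $(1,1,1)$ on a layer of width $3$, which are incomparable under $\preceq$.
By Theorems~\ref{thm:weight} and~\ref{thm:hub}, the conjecture would follow for all the trees $T(D,R)$ of Theorem~\ref{thm:hub} if one could show that no nontrivial integer combination of weights with $q(H)=m$ is $O(\Pi_k\,k^{-\gamma-m-1/2})$.
We leave this question open.

\end{document}
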